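\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{subsection}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\LL}{\mathrm{LL}}
\newcommand{\JL}{\mathrm{JL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ind}{\mathrm{ind}_{KZ}^G}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\MdR}{M_{\mathrm{dR}}}

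\title{Coverings of the Drinfeld half-plane and Mumford curves:\\
a short proof of the exact sequence of Pan and Pei}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
Une suite exacte non scind\'ee, due \`a Pan pour le premier rev\^etement du
demi-plan de Drinfeld et \`a Pei en g\'en\'eral, relie les formes
diff\'erentielles born\'ees \`a la correspondance de Langlands locale
$p$-adique. Nous en donnons une preuve courte, fond\'ee sur le th\'eor\`eme de
Riemann--Roch pour les courbes de Mumford et sur le lemme de Fitting.
\end{abstract}

\renewcommand{\abstractname}{Abstract}
\begin{abstract}
A non-split exact sequence, due to Pan for the first covering of the Drinfeld
half-plane and to Pei in general, relates bounded differential forms to the
$p$-adic local Langlands correspondence. We give a short proof, valid for every
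level, every Hodge filtration and every prime. Injectivity follows from
Riemann--Roch on Mumford curves for all but countably many filtrations, and then
from Fitting's lemma for the others. The argument makes no appeal to blocks,
deformation rings, formal models or locally analytic extension groups.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The $p$-adic local Langlands correspondence}

To a two-dimensional $p$-adic representation of the Galois group of $\Qp$, the
correspondence of Colmez \cite{Col}, completed by Colmez, Dospinescu and
Pa\v{s}k\={u}nas \cite{CDP}, attaches a unitary Banach representation $\Pi$ of
$G=\GL_2(\Qp)$. Colmez and Dospinescu \cite{CD} showed that $\Pi$ is recovered
from its locally analytic vectors by universal unitary completion. When the
Galois representation is de Rham of weights $0,1$ and of supercuspidal type,
Dospinescu and Le Bras \cite{DL} described these vectors in terms of the de Rham
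complex of the coverings $\Sigma_n$ of the Drinfeld half-plane. This note
concerns the Banach counterpart of their description.

\subsection{The exact sequence of Pan and Pei}

Let $L$ be a finite extension of $\Qp$ and let $M$ be a supercuspidal
$L$-$(\varphi,N,\mathcal{G}_{\Qp})$-module of rank $2$ and slope $1/2$. It
determines a supercuspidal representation $\LL(M)$ of $G$, its
Jacquet--Langlands transfer $\JL(M)$, and a two-dimensional $L$-vector space
$\MdR$. Each line $\sL\subset\MdR$ is the Hodge filtration of a Galois
representation, and so defines a Banach representation $\Pi_{M,\sL}$. Let
$\Omega^1[M]$ be the multiplicity space of $\JL(M)$ in the differential forms on
$\Sigma_n$, where $n$ is any level at which $\JL(M)$ occurs. Let
$\Omega^1[M]^{\mathrm b}$ be the subspace of forms with bounded $G$-orbit. A hat
denotes universal unitary completion. We give a new proof of the following
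result, which is \cite[Th\'eor\`eme 1.2.1]{Pei}.

\begin{theorem}[Theorem \ref{main}]\label{intro}
At every level $n$, each line $\sL\subset\MdR$ gives rise to a non-split exact
sequence of Banach representations of $G$
\[
0\to\widehat{\LL(M)}\to\Omega^1[M]^{\mathrm b,*}\to\Pi_{M,\sL}\to0 .
\]
\end{theorem}

The sequence is obtained by completing one from \cite{DL}. Completion is not an
exact functor, and the difficulty is to show that the first map is injective
with closed image. Pan \cite{Pan} proved exactness for the first covering and
odd $p$, by computing with an explicit semistable model.

Pei's proof \cite{Pei} of the general case has three parts. Injectivity is
deduced from an embedding of $\widehat{\LL(M)}$ in
$\prod_{\sL'\ne\sL}\Pi_{M,\sL'}$. This rests on the block theory of
Pa\v{s}k\={u}nas \cite{Pas} and on the description of the blockwise completions
of $\LL(M)$ by Kisin's deformation rings \cite{CDNk}. Closedness of the image is
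deduced from finite presentation modulo $p$, using \cite{Tim} and \cite{DEG}.
Non-splitting is deduced from a computation of the locally analytic vectors of
$\widehat{\LL(M)}$ and from Ding's theorem on locally analytic extensions
\cite{Ding}. Pei then applies the theorem to sheaves on $\mathbf P^1$ and to the
quotients of $\widehat{\LL(M)}$; we do not revisit these applications.

\subsection{Injectivity by means of Mumford curves}

Like Pei, we start from the theorems of \cite{DL} and \cite{CD}, which provide
the two maps of the sequence. Modulo $p$, we need only the classical results of
Barthel--Livn\'e and Breuil. The new step is to test injectivity against linear
forms invariant under a cocompact Schottky group $\Gamma\subset G$.
Riemann--Roch on the associated Mumford curve gives the following inequality.

\begin{proposition}[Proposition \ref{RR}]
We have $\dim_L(\LL(M)^*)^\Gamma\le\dim_L\Omega^1[M]^\Gamma<\infty$.
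\end{proposition}

It follows that, for all but finitely many $\sL$, every $\Gamma$-invariant
linear form on $\widehat{\LL(M)}$ comes from one on
$\Omega^1[M]^{\mathrm b,*}$. As $\Gamma$ shrinks, these linear forms separate
points. The first map is therefore injective outside a countable set of lines,
and in particular for one line. Fitting's lemma carries injectivity from this
line to every other. Non-splitting then follows by comparing two lines.

\begin{remark}
Several ingredients are borrowed.

(i) The passage from finite generation modulo $p$ to closed images
(Proposition \ref{abelian}) is the argument of \cite[Proposition 3.2]{CDNk} and
\cite[\S\S3.2, 4.1]{Pei}. The noetherian property behind it appears in
\cite{DEG}. The universal property in Proposition \ref{bounded} is
\cite[Lemme 5.3]{CDNf}, and compact modules of bounded forms are used in
\cite{BrL, Pan}. We include the proofs, which are short.

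(ii) Quotients by discrete subgroups are a standard tool for the half-plane and
its coverings; see \cite{SS, BrL, DL}. Poincar\'e series are the classical way
to globalize supercuspidal representations. Lemma \ref{fitting} is a variant of
Fitting's lemma, in the form given by Orzech \cite{Orz} and Djokovi\'c
\cite{Djo}. Our contribution is to combine these tools into a proof of
injectivity.
\end{remark}

\section*{Notations}

We write $\sO_L$, $\varpi$ and $k$ for the ring of integers, a uniformizer and
the residue field of $L$. Put $K=\GL_2(\Zp)$ and $K_1=1+pM_2(\Zp)$, and let $Z$
be the centre of $G$. Let $D$ be the quaternion division algebra over $\Qp$. The
compact induction $\ind\sigma$ consists of the functions $\phi:G\to\sigma$ with
$\phi(hg)=h\phi(g)$ for $h\in KZ$ and with finite support in $KZ\backslash G$.
The group $G$ acts on it by right translation. A star denotes the continuous
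dual, and smooth $L$-representations carry the finest locally convex topology.

We fix $M$ and $n$ such that $\JL(M)$ is trivial on
$p^{\mathbb Z}(1+p^n\sO_D)$. This is the condition for $\JL(M)$ to occur at
level $n$; without it $\Omega^1[M]$ is zero. We abbreviate
\[
\pi=\LL(M),\qquad \Pi_\sL=\Pi_{M,\sL},\qquad \BB=\Omega^1[M]^{\mathrm b,*}.
\]
The central character $\psi$ of $\pi$ is unitary, and $\psi(p)=1$.

A \emph{Banach representation} always means a unitary $L$-Banach representation
of $G$ with central character $\psi$. Morphisms are continuous and
$G$-equivariant. A \emph{lattice} in a Banach representation $B$ is an open,
bounded, $G$-stable $\sO_L$-submodule $B^+$. Its reduction
$\overline B=B^+/\varpi B^+$ is a smooth $k$-representation. If $B$ is
admissible, then $\overline B{}^{K_1}$ is finite for every choice of lattice.
The \emph{universal unitary completion} $V\to\widehat V$ is the morphism through
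which every morphism from $V$ to a Banach representation factors uniquely
\cite{Em}.

\section{Preliminaries}

\subsection{Representations modulo $p$ after Barthel--Livn\'e and Breuil}

\begin{theorem}[\cite{BL, Br}]\label{modp}
Let $\tau$ be an irreducible smooth $k$-representation of $KZ$ on which $p$ acts
trivially. The quotient of $\ind\tau$ by any nonzero subrepresentation has
finite length.
\end{theorem}

More precisely, such a subrepresentation contains the image of a nonzero
polynomial in the Hecke operator, and the cokernel of this polynomial has finite
length. See \cite[\S1.1 and proof of Proposition 2.5]{CDNk} for this
formulation, which holds for all $p$.

\begin{corollary}\label{noeth}
A finitely generated smooth $k$-representation of $G$ with central character
$\psi\bmod\varpi$ is noetherian.
\end{corollary}

\begin{proof}
It is a quotient of $\ind W$ for some finite-dimensional $W$. A composition
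series of $W$ filters $\ind W$ by representations $\ind\tau$, and these are
noetherian by Theorem \ref{modp}.
\end{proof}

\subsection{The Drinfeld half-plane and Schottky groups}\label{geometry}

Let $\HH=\mathbf P^1\setminus\mathbf P^1(\Qp)$ be the Drinfeld half-plane over
$L$. As in \cite[\S1.1]{DL}, $\Sigma_n$ is the model over $\Qp$ of the quotient
by $p^{\mathbb Z}$ of the $n$-th level of the Drinfeld tower. It carries
commuting actions of $G$ and of the finite group
$D^\times/p^{\mathbb Z}(1+p^n\sO_D)$. The projection $q:\Sigma_{n,L}\to\HH$ is
finite \'etale, $G$-equivariant and $D^\times$-invariant. Hence
\[
\sV=\Hom_{D^\times}(\JL(M),q_*\sO)
\]
is a $G$-equivariant vector bundle on $\HH$, with an equivariant connection
induced by the differential. By definition
\[
\sO[M]=H^0(\HH,\sV),\qquad \Omega^1[M]=H^0(\HH,\sV\otimes\Omega^1).
\]
As $\HH$ is Stein, these are nuclear Fr\'echet spaces, and so they are
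reflexive.

\begin{definition}
A \emph{cocompact Schottky group} is a subgroup $\Gamma\subset G$ which maps
isomorphically onto a discrete, torsion-free, cocompact subgroup of $G/Z$.
\end{definition}

Such a group meets every conjugate of $KZ$ trivially. We use two classical
facts.

\begin{theorem}[{\cite{Mum}, \cite[Chapters I, III, IX]{GvdP}}]\label{mumford}
(i) The group $G/Z$ has discrete, torsion-free, cocompact subgroups, and they
are free of finite rank.

(ii) The quotient of $\HH$ by such a subgroup is a smooth, projective,
geometrically connected curve, and the quotient map is a Galois covering for the
analytic topology.
\end{theorem}

Lifting free generators to $G$, we obtain a cocompact Schottky group $\Gamma_0$.
Since free groups are residually finite, we can fix subgroups of finite index
\[
\Gamma_0\supset\Gamma_1\supset\Gamma_2\supset\cdots
\qquad\text{with}\qquad \bigcap\nolimits_m\Gamma_m=\{1\}.
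\]
Each $\Gamma_m$ is again a cocompact Schottky group.

\subsection{The Breuil--Strauch conjecture after Dospinescu--Le Bras}

The next two theorems are all that we use about the $p$-adic correspondence.

\begin{theorem}[{\cite{Col, CDP}, \cite[Th\'eor\`eme 0.2]{CD}}]\label{pLL}
(i) The Banach representations $\Pi_\sL$ are admissible, topologically
irreducible and pairwise non-isomorphic.

(ii) The inclusion $\Pi_\sL^{\mathrm{an}}\to\Pi_\sL$ of the locally analytic
vectors is a universal unitary completion.
\end{theorem}

\begin{theorem}[{\cite[Th\'eor\`emes 1.4 and 3.2]{DL}}]\label{DLB}
The strong dual $\Omega^1[M]^*$ is a locally analytic representation of $G$ with
central character $\psi$. There is a $G$-equivariant exact sequence of Fr\'echet
spaces
\begin{equation}\label{deRham}
0\to\sO[M]\to\Omega^1[M]\to\MdR^*\otimes_L\pi^*\to0,
\end{equation}
in which the preimage of $\sL^\perp\otimes_L\pi^*$ is isomorphic to
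$(\Pi_\sL^{\mathrm{an}})^*$ for every line $\sL$.
\end{theorem}

In \cite{DL} the central character is taken to be trivial for convenience. For
the general statement see \cite[Remarque 1.3]{DL} and \cite{CDNc}. By duality,
each line gives a strict exact sequence
\begin{equation}\label{analytic}
0\to\sL\otimes_L\pi\to\Omega^1[M]^*\to\Pi_\sL^{\mathrm{an}}\to0 .
\end{equation}
We choose a generator of each line $\sL$ to identify $\sL\otimes_L\pi$ with
$\pi$.

\section{Banach representations of $G$}

\subsection{Residually finitely generated representations}

\begin{definition}
Let $\mathcal C$ be the category of Banach representations $B$ having a lattice
whose reduction $\overline B$ is finitely generated over $k[G]$.
\end{definition}

\begin{proposition}\label{abelian}
Let $B\in\mathcal C$.

(i) If $B'\subset B$ is a closed subrepresentation, then $B'$ and $B/B'$ lie in
$\mathcal C$.

(ii) Every morphism $u:A\to B$ from a Banach representation has closed image.

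(iii) Every increasing sequence of closed subrepresentations of $B$ is
stationary.
\end{proposition}

\begin{proof}
Fix a lattice $B^+$ with $\overline B$ finitely generated. Then $\overline B$ is
noetherian by Corollary \ref{noeth}. Lattices are $\varpi$-adically complete, so
a map of lattices which is surjective modulo $\varpi$ is surjective.

(i) The reduction of $B'\cap B^+$ embeds in $\overline B$. The reduction of the
image of $B^+$ in $B/B'$ is a quotient of $\overline B$.

(ii) By (i) we may assume that $u$ has dense image. Choose $a_1,\dots,a_r\in A$
whose images lie in $B^+$ and generate $\overline B$, and choose a lattice $A^+$
containing them. The lattice $A^+\cap u^{-1}(B^+)$ maps onto $\overline B$,
hence onto $B^+$.

(iii) Given such a sequence $(B_i)$, the reductions of the lattices
$B_i\cap B^+$ form an increasing sequence in $\overline B$. It is stationary,
and therefore so is the sequence of lattices.
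\end{proof}

By the open mapping theorem, $\mathcal C$ is thus an abelian category, with
kernels and images computed on the underlying vector spaces. Its objects are
noetherian, and its simple objects are the topologically irreducible ones.

\subsection{The completion of $\LL(M)$}\label{completion}

Choose a nonzero finite-dimensional $KZ$-stable subspace $\sigma\subset\pi$, and
a $KZ$-invariant norm on it, with unit ball $\sigma^+$. A supercuspidal
representation is projective among smooth representations with its central
character \cite[\S10a]{BH}. Hence $\pi$ is a direct summand of $\ind\sigma$. (A
splitting over $\overline L$ gives one over $L$ by applying an $L$-linear
retraction $\overline L\to L$.)

Let $I(\sigma)$ be the completion of $\ind\sigma$ for the supremum norm. It
consists of the functions $\phi:G\to\sigma$ such that $\phi(hg)=h\phi(g)$ for
$h\in KZ$ and $\|\phi(g)\|$ tends to $0$ at infinity on $KZ\backslash G$. Since
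$\ind\sigma^+$ is finitely generated over $\sO_L[G]$, its image under any
morphism to a Banach representation is bounded. So $I(\sigma)$ is the universal
unitary completion of $\ind\sigma$, and
\begin{center}
\emph{$\widehat\pi$ is a direct summand of $I(\sigma)$.}
\end{center}
The unit ball of $I(\sigma)$ has reduction $\ind(\sigma^+/\varpi)$. Hence
$I(\sigma)$ and $\widehat\pi$ lie in $\mathcal C$.

\begin{lemma}\label{nosub}
For every line $\sL$ we have $\Hom_G(\Pi_\sL,\widehat\pi)=0$.
\end{lemma}

\begin{proof}
By irreducibility and Proposition \ref{abelian}(ii), a nonzero morphism would
identify $\Pi_\sL$ with a closed subrepresentation of $I(\sigma)$. Reducing the
induced lattice gives a nonzero subrepresentation
$V\subset\ind(\sigma^+/\varpi)$, and $V^{K_1}$ is finite by admissibility. Let
$X\subset KZ\backslash G$ be the union of the supports of the elements of
$V^{K_1}$. It is a finite $K_1$-stable set of vertices of the Bruhat--Tits tree.

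Translating a nonzero element of $V$ far enough along the tree makes its support
disjoint from $X$. Thus $\{\phi\in V:\phi|_X=0\}$ is a nonzero smooth
$k$-representation of the pro-$p$ group $K_1$. It therefore has a nonzero fixed
vector, which contradicts the definition of $X$.
\end{proof}

\subsection{The completion of $\Omega^1[M]^*$}

Let $U\subset\HH$ be the affinoid lying over a closed edge of the tree. Choose a
norm defining the Banach topology of $H^0(U,\sV\otimes\Omega^1)$, and write
$|\omega|_U$ for the norm of the restriction of $\omega\in\Omega^1[M]$. Every
affinoid of $\HH$ is covered by finitely many translates of $U$, so the
seminorms $\omega\mapsto|g\omega|_U$, for $g\in G$, define the topology of
$\Omega^1[M]$. Put
\[
\Omega^+=\{\omega\in\Omega^1[M]:\ |g\omega|_U\le1\text{ for all }g\in G\}.
\]
This module is closed and bounded in a nuclear Fr\'echet space over a locally
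compact field, so it is compact \cite[\S19]{Sch}. Every bounded $G$-stable
subset of $\Omega^1[M]$ lies in some $\varpi^{-r}\Omega^+$. In particular
$\Omega^1[M]^{\mathrm b}=\Omega^+[1/p]$.

The dual $\BB=\Omega^1[M]^{\mathrm b,*}$ is the Banach space
$\Hom_{\sO_L}^{\mathrm{cont}}(\Omega^+,L)$, with the supremum norm and unit ball
$\BB^+$. Schikhof duality \cite[\S1]{ST} gives
\begin{equation}\label{schikhof}
\BB^*=\Omega^1[M]^{\mathrm b},\qquad
\overline\BB=\Hom_k^{\mathrm{cont}}(\Omega^+/\varpi\Omega^+,k).
\end{equation}

\begin{proposition}\label{bounded}
The restriction map $\Omega^1[M]^*\to\BB$ is a universal unitary completion, and
$\BB$ lies in $\mathcal C$.
\end{proposition}

\begin{proof}
The map is continuous because $\Omega^+$ is bounded. The annihilator of its
image in $\BB^*\subset\Omega^1[M]$ is zero, so the image is dense. In particular
the isometric action of $G$ on $\BB$ is continuous.

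Let $u:\Omega^1[M]^*\to A$ be a morphism to a Banach representation, normed by
the gauge of a lattice. The forms $\lambda\circ u$, for $\lambda$ in the unit
ball of $A^*$, make up an equicontinuous $G$-stable subset of
$\Omega^1[M]^{**}=\Omega^1[M]$. This subset is bounded, so it lies in some
$\varpi^{-r}\Omega^+$. Hence $\|u(x)\|\le|\varpi|^{-r}\|x\|_\BB$ for all $x$,
and $u$ factors uniquely through $\BB$.

For the second assertion, consider
$\Omega'=\{\omega\in\Omega^+:|\omega|_U\le|\varpi|\}$. It is open in the compact
module $\Omega^+$, hence of finite index, and
$\bigcap_{g\in G}g\Omega'=\varpi\Omega^+$. Its annihilator
$W\subset\overline\BB$ is therefore finite, and $\sum_g gW$ has zero annihilator
in $\Omega^+/\varpi\Omega^+$. By Pontryagin duality, $W$ generates
$\overline\BB$.
\end{proof}

Let $i_\sL:\widehat\pi\to\BB$ be the completion of the first map of
\eqref{analytic}.

\begin{corollary}\label{right}
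For every line $\sL$, completing \eqref{analytic} gives an exact sequence in
$\mathcal C$
\[
\widehat\pi\xrightarrow{\ i_\sL\ }\BB\to\Pi_\sL\to0 .
\]
\end{corollary}

\begin{proof}
The image of $i_\sL$ is closed by Propositions \ref{abelian} and \ref{bounded}.
Morphisms from $\BB/i_\sL(\widehat\pi)$ to a Banach representation $A$
correspond to morphisms $\Omega^1[M]^*\to A$ which vanish on $\sL\otimes_L\pi$.
By \eqref{analytic}, these are the morphisms $\Pi_\sL^{\mathrm{an}}\to A$. So
$\BB/i_\sL(\widehat\pi)$ is the universal unitary completion of
$\Pi_\sL^{\mathrm{an}}$, which is $\Pi_\sL$ by Theorem \ref{pLL}(ii).
\end{proof}

\section{Invariant forms and injectivity}

\subsection{Riemann--Roch on Mumford curves}

In this subsection $\Gamma$ is a cocompact Schottky group.

\begin{proposition}\label{RR}
We have $\dim_L(\pi^*)^\Gamma\le\dim_L\Omega^1[M]^\Gamma<\infty$.
\end{proposition}

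\begin{proof}
Let $C=\Gamma\backslash\HH$, a projective curve of genus $g_C$. By Theorem
\ref{mumford}, $\sV$ descends to a vector bundle with connection $\sV_C$ on $C$,
which is algebraic by GAGA. It has degree $0$. Indeed, if $s$ is a nonzero
rational section of $\det\sV_C$, the degree is the sum of the residues of the
form $\nabla s/s$. Riemann--Roch now gives
\[
-\chi(\sV_C)=(g_C-1)\,\mathrm{rk}\,\sV_C=\chi(\sV_C\otimes\Omega^1_C)
\le h^0(\sV_C\otimes\Omega^1_C).
\]

We have $\sO[M]^\Gamma=H^0(C,\sV_C)$ and
$\Omega^1[M]^\Gamma=H^0(C,\sV_C\otimes\Omega_C^1)$. Moreover,
$H^1(\Gamma,\sO[M])$ embeds in $H^1(C,\sV_C)$, by the exact sequence of terms of
low degree for the covering $\HH\to C$. Taking $\Gamma$-cohomology in
\eqref{deRham} therefore gives an exact sequence
\[
0\to H^0(C,\sV_C)\to H^0(C,\sV_C\otimes\Omega^1_C)
\to\MdR^*\otimes_L(\pi^*)^\Gamma\to H^1(C,\sV_C).
\]
Since $\dim_L\MdR=2$, we obtain
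\[
2\dim_L(\pi^*)^\Gamma\le h^0(\sV_C\otimes\Omega^1_C)-\chi(\sV_C)
\le2\,h^0(\sV_C\otimes\Omega^1_C).\qedhere
\]
\end{proof}

\begin{corollary}\label{extend}
For all but finitely many lines $\sL$, the transpose
$i_\sL^*:(\BB^*)^\Gamma\to(\widehat\pi^{\,*})^\Gamma$ is bijective.
\end{corollary}

\begin{proof}
A $\Gamma$-invariant element of $\Omega^1[M]$ has bounded $G$-orbit, because
$G/Z\Gamma$ is compact and $Z$ acts by a unitary character. Thus
$(\BB^*)^\Gamma=\Omega^1[M]^\Gamma$ by \eqref{schikhof}. Also
$\widehat\pi^{\,*}\subset\pi^*$, since $\pi$ is dense in $\widehat\pi$. By
Proposition \ref{RR}, the map in question is therefore bijective as soon as it
is injective. Its kernel is $(\Pi_\sL^*)^\Gamma$, by Corollary \ref{right}.

Let $\sL_1,\dots,\sL_s$ be distinct lines. The image of
$\BB\to\bigoplus_j\Pi_{\sL_j}$ has $s$ pairwise non-isomorphic simple quotients
in $\mathcal C$. It thus has length at least $s$, so the map is surjective.
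Dually, the sum of the subspaces $(\Pi_\sL^*)^\Gamma$ of $(\BB^*)^\Gamma$ is
direct. As $(\BB^*)^\Gamma$ is finite-dimensional, only finitely many of them
are nonzero.
\end{proof}

\subsection{Poincar\'e series}

We now use the sequence $(\Gamma_m)$ fixed in Section \ref{geometry}.

\begin{lemma}\label{poincare}
For every nonzero $\phi\in\widehat\pi$, there exist $m\ge0$ and
$\lambda\in(\widehat\pi^{\,*})^{\Gamma_m}$ with $\lambda(\phi)\ne0$.
\end{lemma}

\begin{proof}
View $\phi$ as an element of $I(\sigma)$, and choose $g\in G$ with
$\phi(g)\neq0$. The cosets $KZg\gamma$, for $\gamma\in\Gamma_0$, are distinct.
Hence the series
\[
P_m(\xi)=\sum_{\gamma\in\Gamma_m}\xi(g\gamma)
\]
converges for every $\xi\in I(\sigma)$, and it defines a continuous
$\Gamma_m$-invariant linear map $P_m:I(\sigma)\to\sigma$. Only finitely many
$\gamma\in\Gamma_0$ satisfy $\|\phi(g\gamma)\|\ge\|\phi(g)\|$. For large $m$,
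the only one in $\Gamma_m$ is $\gamma=1$. Then $P_m(\phi)\neq0$ by the
ultrametric inequality. We obtain $\lambda$ by composing $P_m$ with a suitable
linear form on $\sigma$.
\end{proof}

\begin{proposition}\label{generic}
The map $i_\sL$ is injective for all but countably many lines $\sL$.
\end{proposition}

\begin{proof}
Outside a countable set of lines, the conclusion of Corollary \ref{extend} holds
for all the groups $\Gamma_m$ at once. For such a line, every element of every
$(\widehat\pi^{\,*})^{\Gamma_m}$ factors through $i_\sL$, and so vanishes on
$\ker i_\sL$. This kernel is zero by Lemma \ref{poincare}.
\end{proof}

\subsection{Proof of Theorem \ref{intro}}

The following lemma deals with the exceptional lines.

\begin{lemma}\label{fitting}
Let $e,f:A\to B$ be morphisms in $\mathcal C$. Suppose that $e$ is injective,
that the cokernel $\Pi$ of $f$ is simple, and that $\Hom_G(\Pi,A)=0$. Then $f$
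is injective.
\end{lemma}

\begin{proof}
Use $e$ to regard $A$ as a subobject of $B$, and $f$ as a partially defined
endomorphism of $B$. The kernel $N_j$ and the image $I_j$ of its $j$-th iterate
are the subobjects given by
\[
N_0=0,\quad N_{j+1}=f^{-1}(N_j),\qquad I_0=B,\quad I_{j+1}=f(A\cap I_j).
\]
In the exact sequence
\[
A/(A\cap I_j)\xrightarrow{\ f\ }B/I_{j+1}\to\Pi\to0,
\]
the first term embeds in $B/I_j$. By induction, each $B/I_j$ has finite length,
with all its Jordan--H\"older factors isomorphic to $\Pi$.

The $N_j$ increase, so $N_{j+1}=N_j$ for some $j\geq1$, by Proposition
\ref{abelian}(iii). If $x=f^j(y)$ lies in $\ker f$, then $y\in N_{j+1}=N_j$, and
hence $x=0$. Thus $\ker f$ embeds in $B/I_j$. If it were nonzero, it would
contain a copy of $\Pi$, contrary to $\Hom_G(\Pi,A)=0$.
\end{proof}

\begin{theorem}\label{main}
For every line $\sL\subset\MdR$, the sequence
\[
0\to\widehat{\LL(M)}\xrightarrow{\ i_\sL\ }\Omega^1[M]^{\mathrm b,*}
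\to\Pi_{M,\sL}\to0
\]
is exact and does not split.
\end{theorem}

\begin{proof}
By Corollary \ref{right}, exactness amounts to the injectivity of $i_\sL$. Since
$L$ is uncountable, Proposition \ref{generic} provides a line $\sL_0$ for which
$i_{\sL_0}$ is injective. The cokernel $\Pi_\sL$ of $i_\sL$ is simple, and
$\Hom_G(\Pi_\sL,\widehat\pi)=0$ by Lemma \ref{nosub}. Lemma \ref{fitting},
applied to $e=i_{\sL_0}$ and $f=i_\sL$, shows that $i_\sL$ is injective. The
sequence is therefore exact for every line.

Now let $s:\Pi_\sL\to\BB$ be any morphism, and choose a line $\sL'\ne\sL$. The
composite of $s$ with $\BB\to\Pi_{\sL'}$ is a morphism between non-isomorphic
simple objects of $\mathcal C$, so it is zero. By exactness for $\sL'$, the
morphism $s$ factors through $i_{\sL'}(\widehat\pi)\cong\widehat\pi$. Hence
$s=0$ by Lemma \ref{nosub}. In particular $\BB\to\Pi_\sL$ has no section.
\end{proof}

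\end{document}
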